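# The $E^r$-term of a simplicial object is determined by its $\sqrt r$-stem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Meadows showed that the $E^r$-term of the homotopy spectral sequence of a simplicial object is determined by its $(r-2)$-stem, a system of Postnikov sections of mapping spaces out of finite segments. Regarding the stem as a diagram on the category of segments, we show that the $s$-stem determines $E^r$ if and only if $r\le (s+1)(s+2)$. More generally, the $j$-th Postnikov sections for segments with at most $k$ terms determine $E^r$ if and only if $r\le k(j+2)$. We also show that for $r\geq3$ no model structure or Bousfield localization on simplicial pointed spaces has exactly the $E^r$-isomorphisms as its equivalences.

## 1. Introduction

Let $x_\bullet$ be a simplicial object in a pointed ∞-category with finite colimits, and let $\mathfrak h=\Sigma\hat{\mathfrak h}$ be a suspension. The spectral sequence of $\langle x_\bullet,\mathfrak h\rangle$ is the homotopy spectral sequence of the simplicial pointed space $X=\operatorname{Map}(\hat{\mathfrak h},x_\bullet)$. It has $E^2_{n,p}=\pi_n\pi_pX$ for $n\ge0$ and $p\ge1$.

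We therefore work in $\mathcal C=\operatorname{Fun}(\Delta^{op},\mathcal S_*)$. Limits and colimits are ∞-categorical, and simplicial sets are regarded as degreewise discrete objects. Suspension $\Sigma$ and the Postnikov section $P^j$ are applied degreewise. We write $\nu X=\operatorname{Map}(-,X)$ and $[-,X]=\pi_0\nu X$.

### Previous results

Baues and Blanc [BB] showed that $E^r$ depends only on the degreewise Postnikov $(r-2)$-stem of $X$; see also [BBC, Theorem 1.7]. Blanc and Meadows [BM, Theorem A] refined this, showing that $E^r$ is determined by their $(r-2)$-stem, which is built from segments. These linear bounds are the best I know of.

They also construct a right Bousfield localization whose equivalences induce $E^r$-isomorphisms [BM, Corollary C]. Model structures whose weak equivalences are *exactly* the $E^r$-isomorphisms are known for simplicial spaces when $r=2$ [DKS1], and for filtered complexes and bicomplexes for all $r$ [CELW]. Aitken [Ai] constructs related structures on filtered objects of stable ∞-categories.

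### Stems

For $n\ge0$ and $k\ge1$, define the *segment with $k$ terms*
$$K_n^k=\operatorname{cofib}\Big(\big(\operatorname{colim}_I\Delta^I\big)_+\to\Delta^n_+\Big),$$
where $I$ runs over the nonempty subsets of $[n]$ omitting between $1$ and $k-1$ elements. Then
$$\operatorname{Map}(\Sigma^pK_n^{m+1},X)=\Omega^p\operatorname{fib}\big(X_n\to\lim\nolimits_IX_I\big).$$
This is the space $\operatorname{Map}(H(n,m,\Sigma^p\hat{\mathfrak h}),\tau^*x_\bullet)$ of [BM]. Indeed, their segment $H(n,m,\Sigma^p\hat{\mathfrak h})$ of length $m$ has $\Sigma^p\hat{\mathfrak h}$ in degree $n$ and $0$ in degrees $n-1,\dots,n-m$.

For $k>n$ we have $K^k_n=\Delta^n_+/\partial\Delta^n_+$. We call the segment *padded* if $k>n+1$, that is, if it runs past degree $0$.

Let $\mathcal H[a,b]\subset\mathcal C$ be the full subcategory on $*$ and the $\Sigma^pK^e_n$ with $p\geq1$, $n\ge0$ and $a\le e\le b$.

**Definition.**

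* The *$(k,j)$-stem* of $X$ is the diagram $P^j\nu X$ on $\mathcal H[1,k]$.
* The *$s$-stem* of $X$ consists of the diagrams $P^m\nu X$ on $\mathcal H[m+1,s+1]$, for $0\le m\le s$, with the truncation maps between them. Thus, as in [BM], a segment of length $m\le s$ is seen through $P^m$.

A *morphism of stems* is a map of diagrams (a compatible family of them, for $s$-stems) that is a homomorphism on each $\pi_0$. It need not come from a map in $\mathcal C$. A stem *determines $E^r$* if morphisms of stems functorially induce homomorphisms on $E^1,\dots,E^r$ that commute with $d^1,\dots,d^{r-1}$.

Three conventions should be compared with [BM, Definition 6.8].

1. *Structure maps.* That definition lists only the shortening and looping maps. These preserve $n$, so $d^1$ is not among them, and the argument in [BM, §5] also uses obstruction maps that lower $n$. We include all maps between segments. They are universal: they do not depend on $x_\bullet$, on $\mathfrak h$, or on the ambient category. Our positive results need this reading, because the gain comes from the maps connecting adjacent segments. Our counterexamples apply to any smaller set of maps as well.
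2. *Indexing.* We take $m\le s$, so that the $0$-stem consists of the groups $\pi_pX_n$. For the range $m\le s-1$ printed in [BM], replace $s$ by $s-1$ below.
3. *Padding.* We allow padded segments. Remark 4.3 shows that the bound is still quadratic without them.

### New results

**Theorem 1.** *Let $k\ge1$, $j\ge0$ and $N=k(j+2)$.*

*(a) The $(k,j)$-stem determines $E^N$.*

*(b) There are $X,Y\in\mathcal C$ with equivalent $(k,j)$-stems such that $E^{N+1}(X)=0$ and $E^{N+1}(Y)\neq0$.*

The case $k=1$ of (a) gives back the bound $r-2$. For the stems of Blanc and Meadows we obtain the exact range.

**Theorem 2.** *The $s$-stem determines $E^r$ if and only if $r\le(s+1)(s+2)$. Hence the least $s$ for which the $s$-stem determines $E^r$, for $r\geq 2$, is*
$$\Big\lceil \tfrac12\big(\sqrt{4r+1}-3\big)\Big\rceil<\sqrt r .$$

For example, the $1$-, $2$- and $3$-stems determine $E^6$, $E^{12}$ and $E^{20}$, where the earlier bound gives $E^3$, $E^4$ and $E^5$. No compactness or presentability hypothesis is needed. Section 6 proves a cosimplicial version of Theorem 1(a) in total degrees at least $j+2$.

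Our last theorem shows that [BM, Corollary C] has no "if and only if" version on simplicial spaces, and that the model structure of [DKS1] has no analogue for later pages. Let $W_r$ be the class of maps inducing isomorphisms on $E^r_{n,p}$ for all $n\geq0$ and $p\ge1$.

**Theorem 3.** *Let $3\le r<\infty$. Then $W_r$ is not the class of weak equivalences of any model structure on pointed bisimplicial sets, or on the ∞-category $\mathcal C$ in the sense of [MG]. Nor is it the class of maps inverted by a left or right Bousfield localization of $\mathcal C$.*

**Sources of ideas.** Treating differentials as relations goes back to Bousfield and Kan; see [Pa]. Grouping $k$ columns into a block is an unstable form of taking the cofibre of $\tau^k$, as in [Ai]. Truncated restricted Yoneda functors are used in [Ps] and [BP]. Section 5 uses ghost maps in the sense of [Ch].

## 2. Resolutions and differentials

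### 2.1 Resolutions

A *resolution* in a pointed ∞-category with finite colimits is a family of cofibre sequences $R_{i+1}\to H_i\to R_i$, for $0\le i\le t$. The connecting maps compose to give maps $R_1\to\Sigma^iR_{i+1}$. Put
$$U_i=H_0\sqcup_{R_1}\Sigma^iR_{i+1}\qquad(0\le i\le t).$$
Since $\Sigma^iR_{i+1}$ is the cofibre of $\Sigma^{i-1}H_i\to\Sigma^{i-1}R_i$, we have, naturally in the resolution,
$$U_0=H_0,\qquad U_i=\operatorname{cofib}(\Sigma^{i-1}H_i\to U_{i-1}).\tag{1}$$

We omit suspensions from the names of maps. Rotating or suspending a cofibre sequence changes its maps by reflections and permutations of suspension coordinates. These self-equivalences commute with all suspended maps, and also with morphisms of stems, since they are maps of segments. We absorb them into our identifications.

### 2.2 The spectral sequence

Put $S_n=\Delta^n_+/\partial\Delta^n_+$ and $D_n=\Delta^n_+/(\Lambda^n_0)_+$. Here $D_0=S_0=\Delta^0_+$, and $D_n=S_n=*$ for $n<0$. These objects corepresent the Moore cycles and Moore chains. There are cofibre sequences
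$$S_{n-1}\xrightarrow{\alpha}D_n\xrightarrow{\beta}S_n\xrightarrow{\tau}\Sigma S_{n-1}.$$
Mapping into $X$ gives the exact couple of [DKS2, §8], with $E^1_{n,p}=[\Sigma^pD_n,X]$ for $p\geq1$. Only the basepoint components of the $X_n$ matter. For degreewise connected $X$, this spectral sequence agrees from $E^2$ on, up to sign, with that of [BF, Theorem B.5], and converges to $\pi_{n+p}|X|$.

As in any exact couple, the differentials come from relations $d^\ell\subset E^1_{n,p}\times E^1_{n-\ell,p+\ell-1}$. We have $(x,y)\in d^\ell$ if and only if there is $w\in[\Sigma^{p+\ell-1}S_{n-\ell},X]$ with
$$\alpha^*x=(\tau^{\ell-1})^*w,\qquad y=\beta^*w.\tag{2}$$
For $r\geq 2$, the group $E^r$ is $\{x:(x,0)\in d^{r-1}\}$ modulo the values of the relations $d^\ell$ with $\ell<r$. So homomorphisms on $E^1$ that preserve these relations induce a map of spectral sequences through $E^r$.

### 2.3 Moore segments

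Let $L^k_n$ be the object $U_{k-1}$ of the resolution $H_i=D_{n-i}$, $R_i=S_{n-i}$. It is the pushout
$$\begin{array}{ccc}S_{n-1}&\xrightarrow{\ \tau^{k-1}\ }&\Sigma^{k-1}S_{n-k}\\ {\scriptstyle\alpha}\downarrow&&\downarrow{\scriptstyle\alpha_k}\\ D_n&\xrightarrow{\ \ \iota\ \ }&L^k_n.\end{array}\tag{A}$$
In particular $L^1_n=D_n$. The pushout gives a cofibre sequence
$$\Sigma^{k-1}S_{n-k}\xrightarrow{\alpha_k}L^k_n\xrightarrow{\beta_k}S_n\xrightarrow{\tau^k}\Sigma^kS_{n-k}.\tag{3}$$
For $e\le k$, the map $\beta_e$ factors as $L^e_n\to L^k_n\xrightarrow{\beta_k}S_n$.

**Lemma 2.1.** *For $c\ge0$ there is a pushout square*
$$\begin{array}{ccc}L^{c+1}_n&\xrightarrow{\ \beta_{c+1}\ }&S_n\\ {\scriptstyle\rho}\downarrow&&\downarrow{\scriptstyle\tau^c}\\ \Sigma^cD_{n-c}&\xrightarrow{\ \ \beta\ \ }&\Sigma^cS_{n-c}.\end{array}\tag{B}$$

*Proof.* For $c=0$ take $\rho=\mathrm{id}$. For $c\geq1$ put $T=\Sigma^cS_{n-c-1}$ and consider the maps of spans
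$$(D_n\leftarrow S_{n-1}\xrightarrow{\tau^c}T)\longrightarrow(*\leftarrow S_{n-1}\xrightarrow{\tau^c}T)\longrightarrow(*\leftarrow\Sigma^{c-1}S_{n-c}\xrightarrow{\tau}T).$$
The first pushout is $L^{c+1}_n$. By the Puppe sequence, the last is $\Sigma^cD_{n-c}$, and its quotient map by $T$ is $\beta$. We obtain a map $\rho$ under $T$. On quotients by $T$ it induces the composite $S_n\to\Sigma S_{n-1}\to\Sigma^cS_{n-c}$, which is $\tau^c$. The square is a pushout by the pasting law. ∎

## 3. Moore segments are retracts of segments

A map of spaces is *$c$-connected* if all its homotopy fibres are $(c-1)$-connected. Thus $0$-connected means surjective on $\pi_0$, and $U\to P^jU$ is $(j+1)$-connected.

A diagram $A$ of pointed spaces has *dimension $\le d$* if $\operatorname{Map}(A,-)$ sends objectwise $c$-connected maps to $(c-d)$-connected maps, for all $c$. Maps out of such an $A$ lift along objectwise $d$-connected maps. Dimension bounds pass to retracts, and the fibre sequence of mapping spaces gives
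$$\dim\operatorname{cofib}(A\to B)\le\max(\dim A+1,\dim B).\tag{4}$$
The poset defining $K^k_n$ has nerve of dimension at most $k-2$, so a limit over it lowers connectivity by at most $k-2$. Hence $\dim K^k_n\le k-1$.

**Lemma 3.1.** *The object $\Sigma L^k_n$ has dimension $\le k$ and is a retract of $\Sigma K^k_n$. For $2\le k\le n$ it is a retract over $\Sigma S_n$, in the homotopy category.*

*Proof.* **The case $k=1$.** For $0\le i\le n$, let $F^n_i$ be $\Delta^n_+$ modulo its last $i$ faces. Then $F^n_0=K^1_n$ and $F^n_n=D_n$. For $i<n$, the coface $\delta^{n-i}$ gives a cofibre sequence
$$F^{n-1}_i\to F^n_i\to F^n_{i+1},$$
and the codegeneracy $\sigma^{n-i-1}$ gives a retraction of its first map. Using the pinch map we obtain
$$\Sigma F^n_i\to\Sigma F^{n-1}_i\vee\Sigma F^n_{i+1}.$$
In each degree this is a map between wedges of circles that induces an isomorphism of free groups. So it is an equivalence. It follows that the suspended quotient map $\Sigma\Delta^n_+\to\Sigma D_n$ has a section.

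In particular $\dim\Sigma D_n\le1$. By (1) and (4), $\dim\Sigma L^k_n\le k$ for all $k$.

**The case $k>n$.** Here $K^k_n\simeq S_n\simeq L^k_n$.

**The case $2\le k\le n$.** Write $K=K^k_n$ and $L=L^k_n$. In each simplicial degree $u$ the inclusion $\alpha$ of pointed sets splits, so (A) gives
$$L_u\simeq(S_n)_u\vee\Sigma^{k-1}(S_{n-k})_u.$$
The space $K_u$ has one wedge summand for each $\theta:[u]\to[n]$. If $\theta$ is onto, the summand is $S^0$. Otherwise it is the unreduced suspension of the poset of those $I$ containing $\operatorname{im}\theta$. That poset is the $(k-2)$-skeleton of a simplex. So $K_u$ is also the wedge of $(S_n)_u$ with some $(k-1)$-spheres.

The projections $\Sigma K\to\Sigma S_n$ and $\Sigma L\to\Sigma S_n$ collapse wedges of $k$-spheres, so they are degreewise $k$-connected. Both sources have dimension $\le k$. Hence there are maps $\Sigma L\to\Sigma K\to\Sigma L$ over $\Sigma S_n$. It remains to show that their composite $e$ is an equivalence.

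The reduced homology spectral sequence of $\Sigma L$ has two nonzero $E^2$-entries: copies of $\mathbb Z$ at $(n,1)$ and $(n-k,k)$. By (1), $|L|$ is contractible, since $|D_m|\simeq *$ for $m\geq1$. So the differential between the two entries is an isomorphism. The map $e$ is the identity on the first entry, hence on the second. Thus $e$ has degree $1$ on $(\Sigma L)_{n-k}=S^k$.

Each $k$-sphere in the wedge decomposition of $(\Sigma L)_u$ is a degeneracy of this one, so $e_u$ fixes its homotopy class. The map $e_u$ also fixes the class of each circle, because $\Sigma L\to\Sigma S_n$ is a degreewise isomorphism on $\pi_1$. Therefore $e_u\simeq\mathrm{id}$ for all $u$. ∎

Diagrams of spaces, and maps between them, extend uniquely to the closure of the indexing category under retracts [HTT, Proposition 5.1.4.9]. From now on we replace $\mathcal H[a,b]$ by this closure. It then contains $\Sigma^pL^e_n$ for $p\ge1$ and $a\le e\le b$.

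In particular, a morphism of stems induces a map on $E^1_{n,p}$. This map is a homomorphism, because the case $k=1$ exhibits $E^1_{n,p}$ as a subgroup of $\pi_pX_n$.

## 4. What a stem determines

**Lemma 4.1.** *Let $\mathcal H$ be a small full subcategory of a pointed presentable ∞-category, containing $*$ and closed under $\Sigma$. Let $\Phi:P^j\nu X\to P^j\nu Y$ be a map of diagrams on $\mathcal H$, and put $\varphi=\pi_0\Phi$.*

*Suppose given $t\le j$, a resolution as in §2.1, and a further map $H_{t+1}\to R_{t+1}$, with $H_0,\dots,H_{t+1}\in\mathcal H$. Consider the maps*
$$e_0:H_0\to U_t,\qquad e_1:\Sigma^tH_{t+1}\to\Sigma^tR_{t+1}\to U_t.$$
*Then for every $u:U_t\to X$ there is $u':U_t\to Y$ with $e_i^*u'=\varphi(e_i^*u)$ for $i=0,1$.*

*Proof.* Let $\mathcal P$ be the ∞-category of functors $F:\mathcal H^{op}\to\mathcal S_*$ with $F(*)\simeq *$. By the Yoneda lemma, $\operatorname{Map}_{\mathcal P}(\nu H,F)\simeq F(H)$ for $H\in\mathcal H$. So $\nu H$ has dimension $\le 0$ in $\mathcal P$. The functor $\nu$ has a left adjoint $\Lambda$, and the counit $\Lambda\nu H\to H$ is an equivalence for $H\in\mathcal H$.

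We lift the resolution to $\mathcal P$ by descending induction. Put $\tilde R_{t+1}=\nu H_{t+1}$, with the given map $\Lambda\tilde R_{t+1}\to R_{t+1}$. Suppose $\Lambda\tilde R_{i+1}\to R_{i+1}$ has been constructed. Let $\tilde R_{i+1}\to\nu H_i$ be adjoint to
$$\Lambda\tilde R_{i+1}\to R_{i+1}\to H_i,$$
and let $\tilde R_i$ be its cofibre. Passing to cofibres gives $\Lambda\tilde R_i\to R_i$.

This produces a resolution in $\mathcal P$ whose image under $\Lambda$ maps to the given resolution by an equivalence on each $H_i$, for $i\le t$. Let $\tilde U_t$ be its $t$-th stage. By (1) and induction, $\Lambda\tilde U_t\to U_t$ is an equivalence. By (1) and (4), $\dim\tilde U_t\le t$. The structure maps $\nu H_0\to\tilde U_t$ and $\Sigma^t\nu H_{t+1}\to\tilde U_t$ are carried by $\Lambda$ to $e_0$ and $e_1$.

Let $\tilde u:\tilde U_t\to\nu X$ be adjoint to $u$. The composite
$$\tilde U_t\xrightarrow{\tilde u}\nu X\to P^j\nu X\xrightarrow{\Phi}P^j\nu Y$$
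lifts along the $(j+1)$-connected map $\nu Y\to P^j\nu Y$. Let $u'$ be adjoint to a lift. Restricting to $\nu H_0$ gives $e_0^*u'=\varphi(e_0^*u)$.

Now restrict to $\Sigma^t\nu H_{t+1}$. Since $t\le j$, the truncation $P^j$ does not change $\pi_t$. So $e_1^*u'$ is the image of $e_1^*u$ under
$$\pi_t\Phi:\pi_t\operatorname{Map}(H_{t+1},X)\to\pi_t\operatorname{Map}(H_{t+1},Y).$$
The suspension squares lie in $\mathcal H$, so there are maps $F(\Sigma^tH)\to\Omega^tF(H)$, natural in $F\in\mathcal P$. These identify $\pi_t\Phi$ at $H_{t+1}$ with $\varphi$ at $\Sigma^tH_{t+1}$. ∎

**Proposition 4.2.** *Let $\varphi:[-,X]\to[-,Y]$ be a natural transformation on $\mathcal H[1,k]$.*

*(a) It preserves the relation $d^\ell$ for $\ell\le k$.*

*(b) Suppose that on $\mathcal H[a,k]$ it is induced by a map $P^j\nu X\to P^j\nu Y$. Then it preserves $d^\ell$ whenever*
$$\ell=k_0+\dots+k_t+c,\qquad 0\le t\le j,\quad a\le k_0,\dots,k_{t+1}\le k,\quad 0\le c<k_{t+1}.$$

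*Proof.* (a) By (2) and (A), $d^\ell$ is the image of $[\Sigma^pL^\ell_n,X]$ under $(\iota^*,(\alpha_\ell\beta)^*)$. Both components are induced by maps in $\mathcal H[1,k]$.

(b) Let $(x,y)\in d^\ell$, with $x\in E^1_{n,p}$ and with $w$ as in (2). Put
$$n_i=n-(k_0+\dots+k_{i-1}),\qquad q_i=p+(n-n_i)-i,$$
so that $q_i\geq p$. By (3), the objects
$$H_i=\Sigma^{q_i}L^{k_i}_{n_i},\qquad R_i=\Sigma^{q_i}S_{n_i}\qquad(0\le i\le t+1)$$
satisfy the hypotheses of Lemma 4.1 for $\mathcal H=\mathcal H[a,k]$.

Put $n'=n-\ell+c$ and $q=p+\ell-c-1$. Then $\Sigma^tR_{t+1}=\Sigma^qS_{n'}$. Pasting with (A) identifies $U_t$ with the pushout of
$$\Sigma^pD_n\xleftarrow{\ \alpha\ }\Sigma^pS_{n-1}\xrightarrow{\ \tau^{\ell-c-1}\ }\Sigma^qS_{n'}.$$
By (2), the classes $x$ and $z=(\tau^c)^*w$ glue to a map $u:U_t\to X$.

Take $u'$ from Lemma 4.1. Its restriction to $\Sigma^pD_n$ is $\varphi x$, by naturality for $\iota:\Sigma^pD_n\to H_0$. So its restriction $z'$ to $\Sigma^qS_{n'}$ satisfies
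$$\alpha^*\varphi x=(\tau^{\ell-c-1})^*z',\qquad\beta_{k_{t+1}}^*z'=\varphi(\beta_{k_{t+1}}^*z).$$
Restrict the second equation along $L^{c+1}_{n'}\to L^{k_{t+1}}_{n'}$. Since (B) commutes, we obtain
$$\beta_{c+1}^*z'=\varphi\big(\beta_{c+1}^*(\tau^c)^*w\big)=\varphi(\rho^*y)=\rho^*\varphi y.$$
Since (B) is a pushout, $z'$ and $\varphi y$ glue to a class $w'$ with $(\tau^c)^*w'=z'$ and $\beta^*w'=\varphi y$. Then $\alpha^*\varphi x=(\tau^{\ell-1})^*w'$. Hence $(\varphi x,\varphi y)\in d^\ell$. ∎

**Proof of Theorem 1(a).** Every $\ell<k(j+2)$ is either less than $k$, or has the form $(t+1)k+c$ with $0\le t\le j$ and $0\le c<k$. Apply Proposition 4.2 with $a=k$, and then §2.2. The resulting maps are functorial because they are induced from $E^1$. ∎

**Proof of the "if" part of Theorem 2.** The preceding proof uses only $\pi_0$ on $\mathcal H[1,k]$ and $P^j$ on $\mathcal H[k,k]$. For $(k,j)=(s+1,s)$, both are part of the $s$-stem. ∎

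**Remark 4.3.** Without padded segments, the $s$-stem still determines $E^{(s+1)^2}$. Only the relations $d^\ell$ out of columns $n\ge\ell$ are needed, since longer differentials vanish. Given $2\le\ell+1\le(s+1)^2$, put
$$b=\max\big(2,\lceil(\ell+1)/(s+1)\rceil\big).$$
Then $b\le s+1$ and $b(b-1)\le\ell+1\le b(s+1)$. So $\ell+1$ is a sum of $b$ integers $k_i$ between $b-1$ and $s+1$. Run the proof of Proposition 4.2(b) with $t=j=b-2$, $a=b-1$ and $c=k_{t+1}-1$. Every segment it uses lies in degrees $n-\ell,\dots,n$, so none is padded.

## 5. Sharpness

Let $\mathcal D=\operatorname{Fun}(\Delta^{op},D(\mathbb Q))$, and write $\operatorname{map}$ for its mapping spectra. Let $A\mapsto\mathbb QA$ be the degreewise reduced chains functor $\mathcal C\to\mathcal D$, with right adjoint $\Omega^\infty$. Put $V_c=\mathbb QS_c$.

The simplicial vector space $\mathbb QD_m$ is projective and corepresents the $m$-th normalized chains. So $\operatorname{map}(\mathbb QD_m,V_c)$ is $\mathbb Q$ for $m=c$, and is zero otherwise. By (1),
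$$\operatorname{map}(\mathbb QL^e_n,V_c)=0\quad\text{unless}\quad n-e<c\le n.\tag{5}$$

Fix $k$. Let $\mathcal A\subset\mathcal D$ be the full subcategory of finite sums of shifts of the objects $\mathbb QK^e_n$ and $\mathbb QL^e_n$ with $e\le k$. Call a map a *ghost* if it induces zero on $\pi_*\operatorname{map}(H,-)$ for all $H\in\mathcal A$.

**Lemma 5.1.** *The map $\tau^k:V_c\to\Sigma^kV_{c-k}$ is a ghost.*

*Proof.* For $H=\mathbb QL^e_n$ with $e\le k$, one of the two mapping spectra vanishes by (5). It therefore suffices to show that $\mathbb QK^e_n$ is a direct sum, possibly infinite, of shifts of such objects. By the Dold–Kan correspondence, every projective simplicial vector space is a sum of objects $\mathbb QD_m=\mathbb QL^1_m$. This settles the case $e=1$. For $e>n$ we have $K^e_n\simeq L^e_n$.

For $2\le e\le n$, Lemma 3.1 and the degreewise descriptions in its proof give
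$$\mathbb QK^e_n\simeq\mathbb QL^e_n\oplus\Sigma^{e-1}J$$
for some simplicial vector space $J$. For any simplicial vector space $J'$, the group $\operatorname{Ext}^1(J,J')$ is a summand of $[K^e_n,\Omega^\infty\Sigma^eJ']$. The latter vanishes, because $\dim K^e_n\le e-1$ and $*\to\Omega^\infty\Sigma^eJ'$ is $(e-1)$-connected. So $J$ is projective. ∎

**Proof of Theorem 1(b).** Put
$$M=\mathbb QL^N_N,\qquad M'=\Sigma^{N-1}V_0\oplus V_N,\qquad X=\Omega^\infty\Sigma M,\qquad Y=\Omega^\infty\Sigma M'.$$
By (3), both $E^1$-terms consist of one copy of $\mathbb Q$ at $(N,1)$ and one at $(0,N)$. Since $|L^N_N|\simeq *$, we have $|X|\simeq *$. So $d^N$ is an isomorphism for $X$, and $E^{N+1}(X)=0$. The spectral sequence of the product $Y$ has no nonzero differentials, so $E^{N+1}(Y)\ne0$.

To compare the stems, we work in the stable ∞-category of additive functors from $\mathcal A^{op}$ to spectra. For $V\in\mathcal D$, let $\mu V$ be the connective cover of $\operatorname{map}(-,V)$. The additive Yoneda lemma gives $\operatorname{map}(\mu H,T)\simeq T(H)$ for $H\in\mathcal A$; see [SAG, §C.1.5].

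A cofibre sequence in $\mathcal D$ whose connecting map is a ghost induces short exact sequences on all $\pi_*\operatorname{map}(H,-)$. It therefore remains a cofibre sequence after applying $\mu$ or $P^j\mu$. As $\tau^N$ factors through $\tau^k$, we obtain a cofibre sequence
$$P^j\mu\Sigma^{N-1}V_0\to P^j\mu M\to P^j\mu V_N\xrightarrow{\ \delta\ }T,\qquad T=\Sigma P^j\mu\Sigma^{N-1}V_0.$$
The functor $T$ has no homotopy above degree $j+1$. We show that $\delta=0$.

For $c\geq k$ and $q\in\mathbb Z$, Lemma 5.1 and (3) give a cofibre sequence
$$\mu\Sigma^{q+k-1}V_{c-k}\to\mu\Sigma^q\mathbb QL^k_c\to\mu\Sigma^qV_c.$$
By (5), $T(\Sigma^q\mathbb QL^k_c)=0$. Hence
$$\operatorname{map}(\mu\Sigma^qV_c,T)\simeq\Omega\operatorname{map}(\mu\Sigma^{q+k-1}V_{c-k},T).$$
Apply this for the $j+2$ values $c=N,N-k,\dots,k$. We find
$$\pi_0\operatorname{map}(\mu V_N,T)\cong\pi_{j+2}\operatorname{map}(\mu\Sigma^{(j+2)(k-1)}V_0,T)=0,$$
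because the source on the right is connective and $T$ is $(j+1)$-truncated.

The cofibre of $\mu V_N\to P^j\mu V_N$ is $(j+2)$-connective. So $\pi_0\operatorname{map}(P^j\mu V_N,T)$ injects into the group just computed, and $\delta=0$. Therefore $P^j\mu M\simeq P^j\mu M'$.

Finally, naturally in the segment $H$,
$$P^j\operatorname{Map}(H,X)\simeq\Omega^\infty\big((P^j\mu M)(\Sigma^{-1}\mathbb QH)\big),$$
and likewise for $Y$. So the $(k,j)$-stems are equivalent. The equivalence consists of infinite loop maps, so it respects the group structures. ∎

Taking $(k,j)=(s+1,s)$ proves the "only if" part of Theorem 2, since an equivalence of $(s+1,s)$-stems induces an equivalence of $s$-stems. ∎

## 6. Cosimplicial objects

For $0\le a\le b\le\infty$ put $Q_{a,b}=\operatorname{sk}_b\Delta^\bullet_+/\operatorname{sk}_{a-1}\Delta^\bullet_+$. For a cosimplicial pointed space $X$ we have
$$\operatorname{Map}(Q_{a,b},X)=\operatorname{fib}(\operatorname{Tot}_bX\to\operatorname{Tot}_{a-1}X).$$
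The spectral sequence of [BK, X.6] has $E_1^{a,a+q}=[\Sigma^qQ_{a,a},X]$. Define stems as before, using the objects $\Sigma^qQ_{a,a+e-1}$, for $q\geq1$, as the segments with $e$ terms.

**Theorem 6.1.** *A morphism of cosimplicial $(k,j)$-stems functorially induces homomorphisms on $E_r^{a,a+q}$ for $r\le k(j+2)$ and $q\ge j+2$.*

*Proof.* The squares (A) and (B) are replaced by the pushouts
$$\begin{array}{ccc}Q_{a+1,\infty}&\to&Q_{a+e,\infty}\\ \downarrow&&\downarrow\\ \Sigma Q_{a,a}&\to&\Sigma Q_{a,a+e-1}\end{array}\qquad\qquad\begin{array}{ccc}Q_{b,b+c}&\to&Q_{b,\infty}\\ \downarrow&&\downarrow\\ Q_{b+c,b+c}&\to&Q_{b+c,\infty}.\end{array}$$
The relation $d_\ell$ on $E_1^{a,a+q}$ is the image of $[\Sigma^qQ_{a,a+\ell-1},X]$ under restriction to $\Sigma^qQ_{a,a}$ and to $\Sigma^{q-1}Q_{a+\ell,a+\ell}$. So the morphism $\varphi$ preserves it for $\ell\le k$.

By the first square, $(x,y)\in d_\ell$ if and only if some $w\in[\Sigma^{q-1}Q_{a+\ell,\infty},X]$ restricts to $y$ and agrees with $x$ on $\Sigma^{q-1}Q_{a+1,\infty}$.

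Let $\ell=(t+1)k+c$ with $0\le t\le j$ and $0\le c<k$, and put $b=a+(t+1)k$. The Puppe sequences give a resolution
$$H_i=\Sigma^{q-i}Q_{a+ik,\,a+ik+k-1},\qquad R_i=\Sigma^{q-i}Q_{a+ik,\infty}\qquad(0\le i\le t+1).$$
Each $H_i$ is a segment, because $q-i\ge1$.

Let $z$ be the pullback of $w$ to $\Sigma^{q-1}Q_{b,\infty}$. By the first square, $x$ and $z$ glue to a map $U_t\to X$. Lemma 4.1 gives $z'\in[\Sigma^{q-1}Q_{b,\infty},Y]$ that agrees with $\varphi x$ on $\Sigma^{q-1}Q_{a+1,\infty}$ and with $\varphi y$ on $\Sigma^{q-1}Q_{b,b+c}$. By the second square, $z'$ and $\varphi y$ glue to a class $w'$ showing that $(\varphi x,\varphi y)\in d_\ell$.

The group $E_r^{a,a+q}$ depends only on the relations $d_\ell$, for $\ell<r$, with source in total degree $q$ or $q+1$. This proves the theorem. ∎

We make no claim about lower total degrees.

## 7. There is no exact localization for $r\geq3$

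Fix $r\geq3$ and put $\ell=r-1\ge2$. We need two lemmas.

**Lemma 7.1.** *Let $B\in\mathcal C$ be degreewise connected, and put $B^i=|P^iB|$. Then $E^2_{n,1}(B)=\pi_{n+1}B^1$. For $i\ge1$, its subgroup $E^{i+1}_{n,1}(B)$ is the image of $\pi_{n+1}B^i$.*

*Proof.* The spectral sequence of $P^1B$ has a single row, which gives the first claim. No differential of length at least $2$ enters row $1$. By (A), the classes in $E^1_{n,1}$ surviving to $E^{i+1}$ form the image of $[\Sigma L^{i+1}_n,B]$.

We have $\dim\Sigma L^{i+1}_n\le i+1$, and $B\to P^iB$ is $(i+1)$-connected. So this image is the same for $B$ and for $P^iB$. For $P^iB$ all rows above $i$ vanish, so $E^{i+1}_{n,1}=E^\infty_{n,1}$. Convergence, and naturality for $P^iB\to P^1B$, finish the proof. ∎

**Lemma 7.2.** *There are a finite pointed simplicial set $T$ and a map $g:S^d\to|T|$ with zero integral Hurewicz image such that*
$$\kappa\wedge g:S^\ell\wedge S^d\to K(\mathbb Z,\ell)\wedge|T|$$
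*is stably essential. Here $\kappa$ generates $\pi_\ell K(\mathbb Z,\ell)$.*

*Proof.* Put $C=\Sigma^{-2\ell}\Sigma^\infty(\mathbb{CP}^{2\ell}/\mathbb{CP}^{\ell-1})$ and $E=\Sigma^{-\ell}\Sigma^\infty K(\mathbb Z,\ell)$. The unit $\mathbb S\to H\mathbb Z$ extends over the inclusion of the bottom cell $\mathbb S\to C$. The map $\kappa:\mathbb S\to E$ does not. Indeed, $Sq^{2\ell}$ is nonzero on the bottom class of $C$, but zero on the fundamental class of $K(\mathbb Z,\ell)$.

Let $F\to\mathbb S$ be the fibre of $\mathbb S\to C$. Its composite to $H\mathbb Z$ is null and its composite to $E$ is not. So its Spanier–Whitehead dual $\mathbb S\to F^\vee$ has zero image in $\pi_0(H\mathbb Z\wedge F^\vee)$ and nonzero image in $\pi_0(E\wedge F^\vee)$. A sufficiently high suspension of this dual is realized by a map $g$ of finite complexes. ∎

Let $G=\Omega^\infty\Sigma(\mathbb ZL^\ell_\ell)$, formed with integral chains. As in Section 5, $E^1(G)$ is free abelian on two classes, $x$ at $(\ell,1)$ and $y$ at $(0,\ell)$, and $d^\ell x=y$. Hence $*\to G$ lies in $W_r$. Also $|P^1G|=K(\mathbb Z,\ell+1)$.

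**Proposition 7.3.** *There is no map $f:A\to G$ in $\mathcal C$ such that*

*(i) $Y\to Y\vee A$ lies in $W_r$ for every $Y$, and*

*(ii) every base change of $f$ lies in $W_r$.*

*Proof.* Suppose that $f$ exists. By (i) with $Y=*$, we have $E^r(A)=0$.

**Step 1: the class $x$ lifts to $E^\ell(A)$.** Represent $y$ by a map to $G$ from the constant simplicial space $S^\ell$. By (ii), the map $S^\ell\times_GA\to S^\ell$ is surjective on $E^r_{0,\ell}$. This group is always a quotient of $E^1_{0,\ell}$, and for the constant object it equals $\pi_\ell S^\ell$. So $y=f_*y'$ for some $y'\in E^1_{0,\ell}(A)$.

Since $E^{\ell+1}(A)=0$, the class of $y'$ in $E^\ell$ is $d^\ell x'$ for some $x'\in E^\ell_{\ell,1}(A)$. Since $d^\ell$ is injective on $E^\ell_{\ell,1}(G)$, we have $f_*x'=x$.

Replace $A$ by its degreewise basepoint component. This affects neither $x'$ nor condition (i) for degreewise connected $Y$. By Lemma 7.1, $x'$ is represented by a map $\xi:S^\ell\to\Omega A^{\ell-1}$.

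**Step 2: a class in the bottom row.** Take $T$ and $g$ from Lemma 7.2. Let $Y=\Sigma T\in\mathcal C$. It is degreewise a wedge of circles, so $P^iY=Y$ for $i\geq1$, and $|Y|=\Sigma|T|$. Put $B=A\vee Y$.

For connected pointed spaces $U$ and $V$ there is a natural fibre sequence
$$\Sigma(\Omega U\wedge\Omega V)\to U\vee V\to U\times V,\tag{6}$$
whose first map is injective on homotopy groups [Ga]. Using $\xi$ and the unit $|T|\to\Omega|Y|$, form the composite
$$w:\Sigma(S^\ell\wedge|T|)\to\Sigma(\Omega A^{\ell-1}\wedge\Omega|Y|)\to A^{\ell-1}\vee|Y|\to B^{\ell-1}.$$
Put $v=w\circ\Sigma(1\wedge g)$, and let $\bar v$ be its image in $\pi_{\ell+d+1}B^1=E^2_{\ell+d,1}(B)$.

**Step 3: $\bar v=0$.** Realization preserves degreewise fibre sequences with degreewise connected base and total space [BF, Theorem B.4]. So the fibre $F$ of $B^\ell\to B^{\ell-1}$ is $|K(\pi_\ell B_\bullet,\ell)|$, which is the realization of a simplicial abelian group. The obstruction to lifting $v$ to $B^\ell$ is the composite
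$$S^{\ell+d}\xrightarrow{1\wedge g}S^\ell\wedge|T|\to\Omega B^{\ell-1}\to F.$$
The map $S^\ell\wedge|T|\to F$ factors through the reduced free simplicial abelian group on $S^\ell\wedge|T|$. There $1\wedge g$ becomes null, since its Hurewicz image is zero. So $v$ lifts, and $\bar v\in E^r_{\ell+d,1}(B)$ by Lemma 7.1.

By (6), the retraction $B\to Y$ sends $\bar v$ to zero. By (i), this retraction lies in $W_r$. Hence $\bar v=0$.

**Step 4: $\bar v\ne0$.** A wedge of aspherical spaces is aspherical, so
$$|P^1(G\vee Y)|=K(\mathbb Z,\ell+1)\vee\Sigma|T|.$$
By naturality of (6), and because $f_*x'=x$, the image of $\bar v$ in this space comes from the class
$$\Sigma(S^\ell\wedge S^d)\xrightarrow{\Sigma(\kappa\wedge g)}\Sigma\big(K(\mathbb Z,\ell)\wedge|T|\big)\to\Sigma\big(K(\mathbb Z,\ell)\wedge\Omega\Sigma|T|\big).$$
The second map has a retraction, induced by the evaluation $\Sigma\Omega\Sigma|T|\to\Sigma|T|$. So this class is nonzero by Lemma 7.2. Since the first map of (6) is injective on homotopy groups, $\bar v\ne0$. This contradicts Step 3. ∎

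**Proof of Theorem 3.** In each case we produce a map excluded by Proposition 7.3.

Suppose that $W_r$ is the class of weak equivalences of a model structure. Factor the weak equivalence $*\to G$ as a trivial cofibration $*\to A$ followed by a trivial fibration $f:A\to G$. Trivial cofibrations are stable under pushout, and trivial fibrations are stable under pullback. For a model structure on $\mathcal C$ this gives (i) and (ii) directly.

For pointed bisimplicial sets, choose a degreewise Kan model of $G$. Strict wedges are homotopy wedges, which gives (i). Every map to $G$ in $\mathcal C$ is represented by a degreewise Kan fibration, and strict pullback along such a fibration is homotopy pullback. This gives (ii).

The maps inverted by a left Bousfield localization are stable under cobase change, so in that case we take $f=\mathrm{id}_G$. The maps inverted by a right Bousfield localization are stable under base change, so in that case we take $A=*$. ∎
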